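\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathbf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}

\title{The Space Complexity of Maximum Coverage in Turnstile Streams\\ under Matroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We are given $d$ subsets of $[n]$, defined by a stream of item insertions and deletions, and a matroid of rank $k$ on the subsets. The task is to find an independent collection with the largest union. Under a cardinality constraint, $\tO(d)$ space is known to suffice for a $(1-1/e-\eps)$ approximation. We determine the one-pass trade-off between space and approximation for general matroids. For every integer $L\ge1$, a linear sketch of size $\tO(dk^{1/L})$ with polylogarithmic update time achieves the ratio $\frac{L+1}{2L}-\eps$. For $L\geq 2$, the ratio $\frac{L+1}{2L}+\eps$ requires $\Omega(dk^{1/(L-1)})$ space. Assuming $\mathrm{NP}\ne\mathrm{RP}$, we also determine the trade-off for polynomial-time algorithms, and it is different. For example, a $0.63$ approximation takes $\tilde\Theta(dk^{1/3})$ space when time is unrestricted, but $dk^{1-o(1)}$ space in polynomial time. With near-linear space the optimal ratio is $1/2$ in both cases. The same results hold for targeted and general fingerprinting.
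\end{abstract}

\section{Introduction}
Maximum coverage asks for a few of $d$ given subsets of $[n]$ whose union is as large as possible. The choice is often limited by more than the number of subsets: one may be allowed one sensor per site, or a quota of features per data source. Matroid constraints model such requirements. Offline they cost nothing. The ratio $1-1/e$ is attainable in polynomial time for every matroid \cite{CCPV11}, and improving it is NP-hard already for a cardinality constraint \cite{F98}.

We study the problem in turnstile streams, where each update adds an item to a subset or removes it. Ene, Epasto, Mirrokni, Nguyen, Nguyen, Woodruff, and Zhong \cite{EEM25} showed that under a cardinality constraint this model also costs very little. A linear sketch of size $\tO(d/\eps^3)$ yields a $(1-1/e-\eps)$ approximation. For a matroid of rank $k$, the only bound we are aware of is the $\tO(dk)$ that follows from sampling items, and this can be quadratic in $d$.

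We determine how much space is needed. The answer is a staircase: the best ratio jumps whenever the space reaches $dk^{1/L}$ for an integer $L$, and it is constant in between. The reason is that a matroid can mix decisions on very different scales. A sketch of size $dk^{1/L}$ must split these scales into $L$ groups, and it must settle the many small choices in one group before it can see what the few large choices in the next group cover. Although the algorithm answers only after the stream has ended, it therefore faces an online problem with $L$ stages. Our upper and lower bounds both come from making this correspondence exact.

Running time changes the heights of the steps. As a result, there are ratios that are attainable offline in polynomial time, and attainable in a stream with $\tO(dk^{1/3})$ space, but not attainable with both resources at once.

\subsection{Related Work}
We discuss the work closest to ours, and indicate which ideas we take from it.

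McGregor and Vu \cite{MV19} showed that sampling items reduces the optimum to $\tO(k/\eps^2)$. Bateni, Esfandiari, and Mirrokni \cite{BEM17} also capped the number of entries stored per item, on the grounds that a few random subsets cover the frequent items. This gave $\tO(d/\eps^3)$ space for insertion-only streams. The algorithm of \cite{EEM25} implements their approach as a linear sketch, by hashing rows into buckets. We use all three ideas. Indyk and Vakilian \cite{IV19} found the tight trade-off for large approximation factors in insertion-only streams. All of these results concern a cardinality constraint.

Matroid constraints have been studied when whole subsets arrive one at a time and the memory is close to $k$. McGregor and Vu \cite{MV19} treat partition matroids. For monotone submodular functions, Feldman, Liu, Norouzi-Fard, Svensson, and Zenklusen \cite{FLN22} achieve $0.3178$, and Hajiaghayi, Mittal, and Monemizadeh \cite{HMM26} rule out $0.31857$. For a cardinality constraint, Feldman, Norouzi-Fard, Svensson, and Zenklusen \cite{FNSZ23} show that $1/2$ is optimal. These lower bounds give nothing once the memory reaches $\tO(d)$, which is where our trade-off begins.

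Our online subproblem has several relatives. D\"utting et al.\ \cite{DFL25} show that $3/4$ is the optimal ratio for choosing subsets before an unknown addition, and Fu, Zhang, and Tao \cite{FZT26} obtain $1-1/e$ for that task in polynomial time. Feng and Niazadeh \cite{FN22} solve multi-stage bipartite allocation with one concave program per stage, as we do for coverage. Kapralov, Post, and Vondr\'ak \cite{KPV13} combine Feige's reduction with an unknown future to prove that $1/2$ is optimal for online welfare maximization. We borrow that combination, and our nested sets of remaining items are in the spirit of \cite{KPV13,FNSZ23}. Hiding information behind data that is mostly, but not entirely, deleted is an idea of Dark and Konrad \cite{DK20}. Levin and Wajc \cite{LW21} used a complexity assumption in a streaming lower bound for submodular matching.

\subsection{Our Contributions}
\textbf{Maximum Coverage Results.} The input is an $n\times d$ matrix $\bA$, and item $i$ belongs to subset $j$ when $A_{ij}\neq0$. The output must be independent in a matroid $\cM$ on the columns. For $L\ge1$ define
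\[
\alpha_L=\frac{L+1}{2L},\qquad\qquad \beta_L=1-\beta_{L-1}\exp\Big(\frac1{\beta_{L-1}}-2\Big)\quad\text{with }\beta_0=1.
\]
Both sequences decrease to $1/2$, and $\beta_1=1-1/e$.

\begin{theorem}\label{thm:upper}
Fix $\eps>0$. For every matroid of rank $k$ and every positive integer $L=O(\log d)$, there is a linear sketch with $\tO(dk^{1/L})$ bits and $\tO(1)$ amortized update time from which, with probability at least $1-1/d$, one can compute
\begin{enumerate}
\item an $(\alpha_L-\eps)$ approximation, with no bound on the decoding time, and
\item a $(\beta_L-\eps)$ approximation in polynomial time.
\end{enumerate}
In particular, $\tO(d)$ bits suffice for a $(1/2-\eps)$ approximation in polynomial time.
\end{theorem}

The proof gives the bound $\tO(d\Delta^{1/L})$, where $\Delta\in[1,k]$ measures how uneven the matroid is. A cardinality constraint has $\Delta<2$, so for fixed $\eps$ the case $L=1$ recovers the main theorem of \cite{EEM25}. The space hides a factor $(L/\eps)^{O(1/\eps)}$.

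\textbf{Lower Bounds.} Both parts of Theorem~\ref{thm:upper} are optimal. The next two theorems apply to all randomized one-pass algorithms with success probability $2/3$. They hold for partition matroids, and for $0/1$ matrices in which each entry is inserted at most once and deleted at most once.

\begin{theorem}\label{thm:lower}
Fix $L\ge2$ and $\eps>0$. For all sufficiently large $k$ and all $d\ge k$, an $(\alpha_L+\eps)$ approximation for matroids of rank at most $k$ requires $\Omega(dk^{1/(L-1)})$ bits, even if $n=O(k)$.
\end{theorem}

\begin{theorem}\label{thm:hard}
Fix $L\ge2$ and $\eps,\lambda>0$. Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time algorithm achieves a $(\beta_L+\eps)$ approximation with $\tO(dk^{1/(L-1)-\lambda})$ bits.
\end{theorem}

Combining Theorem~\ref{thm:upper} for $L$ with Theorems~\ref{thm:lower} and~\ref{thm:hard} for $L+1$ gives the two staircases.

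\begin{corollary}\label{cor:stairs}
Fix a ratio $\alpha$ and an integer $L\ge1$. If $\alpha_{L+1}<\alpha<\alpha_L$, the one-pass space complexity of an $\alpha$ approximation is $\tilde\Theta(dk^{1/L})$. If $\beta_{L+1}<\alpha<\beta_L$, then $\tO(dk^{1/L})$ bits suffice in polynomial time, and the exponent $1/L$ cannot be lowered unless $\mathrm{NP}=\mathrm{RP}$.
\end{corollary}

\begin{center}
\begin{tabular}{lccccc}
\toprule
Space, up to logarithms & $dk$ & $dk^{1/2}$ & $dk^{1/3}$ & $dk^{1/4}$ & $d$\\
\midrule
Optimal ratio, unrestricted time & $1$ & $3/4$ & $2/3$ & $5/8$ & $1/2$\\
Optimal ratio, polynomial time & $1-1/e$ & $0.5838\ldots$ & $0.5619\ldots$ & $0.5492\ldots$ & $1/2$\\
\bottomrule
\end{tabular}
\end{center}

We do not determine the space at the breakpoints themselves. Our lower bounds use deletions, so the insertion-only trade-off also remains open.

\textbf{Fingerprinting Results.} Now rows are users and columns are features. A set of features \emph{separates} two users if they differ on one of these features. Targeted fingerprinting maximizes the number of users separated from a given user. General fingerprinting maximizes the number of separated pairs.

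\begin{corollary}\label{cor:fing}
Theorems~\ref{thm:upper}, \ref{thm:lower}, and~\ref{thm:hard} hold for both fingerprinting problems. Under a cardinality constraint, general fingerprinting has a $(1-1/e-\eps)$ approximation with $\tO(d/\eps^3)$ bits and $\tO(1/\eps^2)$ update time.
\end{corollary}

The previous bounds for the second statement were $\tO(dk^3/\eps^2)$ and $\tO(k^3/\eps^2)$ \cite{EEM25}.

\subsection{Road Map}
Section~\ref{sec:prelim} fixes the model and lists the results we use. Section~\ref{sec:alg} gives the algorithm, Section~\ref{sec:lb} proves both lower bounds with a single construction, and Section~\ref{sec:fing} treats fingerprinting.

\section{Preliminaries}\label{sec:prelim}
\textbf{Notation.} For a set $S$ of columns, $\Gamma(S)$ is the set of items with a nonzero entry in some column of $S$, and $f(S)=|\Gamma(S)|$. We write $\OPT$ for the maximum of $f$ over independent sets. The notation $\tO$ hides powers of $\log(nd)$.

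\subsection{Streaming Model}
The matrix starts at zero, and an update $(i,j,c)$ adds the integer $c$ to $A_{ij}$. The stream is fixed in advance, and its length and the values $|c|$ are at most $\poly(nd)$. The matroid is known beforehand through an independence oracle, and we discard its loops. As in \cite{EEM25}, space means the memory kept during the stream. Polynomial time refers to the whole computation, including decoding.

\subsection{Linear Sketches}
In the next two facts the failure probability can be any fixed inverse polynomial in $nd$, and decoding takes polynomial time.

\begin{fact}[Sparse recovery; see \cite{CF14}]\label{f:sparse}
There is a linear sketch with $\tO(s)$ bits and $\tO(1)$ update time that returns a given vector if it has at most $s$ nonzero entries, and reports failure otherwise.
\end{fact}

\begin{fact}[\cite{EEM25}, Section 3]\label{f:eval}
There is a linear sketch of $\bA$ with $\tO(d/\eps^2)$ bits and $\tO(1)$ update time that estimates $f(S)$ within a factor $1\pm\eps$, for any $S$ chosen independently of the sketch.
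\end{fact}

\subsection{Useful Facts}
\begin{fact}[\cite{BR94}]\label{f:tail}
Let $\nu\ge4$ be even, and let $X$ be a sum of $\nu$-wise independent variables in $[0,1]$ with mean $\mu$. Then $\Pr[|X-\mu|\ge a]\le 8\big((\nu\mu+\nu^2)/a^2\big)^{\nu/2}$ for $a>0$.
\end{fact}

\begin{fact}[Swap rounding \cite{CVZ10}]\label{f:swap}
Given $y$ as a convex combination of independent sets of a matroid, one can draw in polynomial time an independent set $I$ such that, for every set $T$,
$\Pr[I\cap T=\emptyset]\le\prod_{j\in T}(1-y_j)\le \exp(-\sum_{j\in T}y_j)$.
\end{fact}

\begin{fact}[Frank--Wolfe \cite{J13}]\label{f:fw}
Let $\phi$ be concave with a $1$-Lipschitz gradient on a polytope $\mathcal P$. With $O(1+\operatorname{diam}(\mathcal P)^2/\xi)$ linear maximizations over $\mathcal P$ one finds a convex combination $z$ of the maximizers such that $\langle\nabla\phi(z),z'-z\rangle\le\xi$ for all $z'\in\mathcal P$.
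\end{fact}

\begin{fact}[\cite{F98}, as stated in {\cite[Section 2]{KPV13}}]\label{f:feige}
Fix $\eta>0$. Given an integer $\kappa$ and equal-size sets $T_1,\dots,T_m\subseteq\Omega$, it is NP-hard to distinguish the following cases. \textsc{Yes}: some $\kappa$ of the sets partition $\Omega$. \textsc{No}: for every $\ell\le\kappa$, any $\ell$ of the sets cover at most a $1-(1-1/\kappa)^\ell+\eta$ fraction of $\Omega$.
\end{fact}

\subsection{The Two Regimes}
We treat both staircases together. In the \emph{unrestricted regime}, let $\rho_r=\alpha_r$ and $\psi(z)=1-z$ for $z\in[0,1]$. In the \emph{efficient regime}, let $\rho_r=\beta_r$ and $\psi(z)=e^{-z}$ for $z\ge0$. One should think of $\psi(z)$ as the probability of missing an item that is covered $z$ times on average. In both regimes set $\rho_0=1$ and
\[
\Lambda_r(z)=1-\psi(z)+\rho_{r-1}\,\psi(z)(1-z).
\]

\begin{lemma}\label{lem:ratio}
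In both regimes, $1/2<\rho_r\le1$ and $\rho_r\to1/2$. There are $z_r\in(0,1]$, with $z_1=1$, such that $\Lambda_r(z_r)=\rho_r$. Moreover $\Lambda_r(z)\ge\rho_r$ for all $z$, except when $r=1$ in the unrestricted regime.
\end{lemma}
\begin{proof}
In the unrestricted regime $\Lambda_r(z)=z+\rho_{r-1}(1-z)^2$. So $\Lambda_1(1)=1$, and for $r\ge2$ the minimum is attained at $z_r=1/r$ and equals $1-1/(4\alpha_{r-1})=\alpha_r$.

In the efficient regime, suppose $\beta=\beta_{r-1}\in(1/2,1]$. Then $\Lambda_r'(z)=e^{-z}(1-2\beta+\beta z)$, so the unique minimum is at $z_r=2-1/\beta\in(0,1]$. Its value is $1-\beta e^{-z_r}=\beta_r$. This is less than $\Lambda_r(0)=\beta$, and it exceeds $1/2$ because $\beta=1/(2-z_r)$ and $e^z(2-z)>2$ on $(0,1]$. The recursion thus has no fixed point in $(1/2,1]$, and the limit is $1/2$.
\end{proof}

\section{Maximum Coverage Algorithm}\label{sec:alg}
We now prove Theorem~\ref{thm:upper}. We assume $\OPT\geq 1$ and $\eps<1/2$, and we allow a loss of $O(\eps)$ in the ratio, which is removed by rescaling $\eps$.

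The plan is as follows. To choose $m$ columns reliably, we need a sample of items in which the optimum is about $m$. When $m$ is large we can afford such a sample only for some of the columns. The sketch therefore keeps $L$ \emph{views} of $\bA$. Early views have many items but omit a set of columns of small rank, and the last view has few items but all the columns. The decoder visits the views in order and commits to part of the solution in each one. It hedges, because later columns may cover the same items. Finally it merges the parts. To make conflicts in the matroid cheap, each stage avoids relying heavily on any single column.

\subsection{Parameters}
Let $B_1$ be a basis of $\cM$, let $B_2$ be a basis of the remaining columns, and so on until the columns are partitioned into \emph{layers} $B_1,\dots,B_\chi$. The layer sizes do not increase. Hence the columns outside the first $\sigma$ layers have rank $|B_{\sigma+1}|\le d/(\sigma+1)$. Let $\Delta=\chi k/d$. Since $d/k\le\chi\le d$, we have $1\le\Delta\le k$. Set
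\[
\delta=\frac\eps L,\qquad g=\frac2{\delta^2},\qquad q=\Big\lceil\frac1\eps\Big\rceil,\qquad Q=g^q\Delta^{1/L},\qquad h=\sum_{\ell\le\chi}\frac1\ell,\qquad D=\frac h{\eps^2}.
\]
We run the algorithm for every power of two $v\le n$ and every offset $a\in\{0,\dots,q-1\}$. The analysis concerns the guess with $v\le\OPT<2v$. Define
\[
\theta_t=\frac{\delta v}{k}\,g^{-a}Q^{t-1},\qquad m_t=\Big\lfloor\frac{2v}{\theta_t}\Big\rfloor,\qquad \sigma_t=\min\Big\{\chi,\Big\lfloor\frac{d\,\theta_{t+1}}{\delta v}\Big\rfloor\Big\},\qquad E_t=B_1\cup\dots\cup B_{\sigma_t}.
\]
Stage $t\in[L]$ will choose at most $m_t$ columns from $E_t$. It will credit each of them with at most $c_t$ items, where $c_t=\delta^2\theta_{t+1}$ for $t<L$ and $c_L=\infty$. The definitions give $1\le\sigma_1\le\dots\le\sigma_L=\chi$, and
\begin{equation}\label{eq:params}
\operatorname{rank}([d]\setminus E_t)\le\frac{\delta v}{\theta_{t+1}},\qquad\qquad (m_t+1)\,\sigma_t\le\frac{3dQ}{\delta}.
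\end{equation}

We first split an optimal solution $O$ among the stages. Assign each item of $\Gamma(O)$ to one column of $O$ that covers it, and let $P_o$ be the set of items assigned to $o$. Put
\[
O_t=\{o\in O\cap E_t:\ \theta_t\le|P_o|\le c_t/2\},\qquad\qquad Z_t=\bigcup_{s=t}^{L}\ \bigcup_{o\in O_s}P_o.
\]
Then $|O_t|\le m_t$ and $Z_{L+1}=\emptyset$. The following is a standard shifting argument.

\begin{lemma}\label{lem:split}
For some offset $a$, we have $|Z_1|\ge(1-2\eps)\OPT$.
\end{lemma}
\begin{proof}
A column $o\in O$ can miss all the $O_t$ in three ways. First, $|P_o|<\theta_1$. Such columns account for at most $k\theta_1\le\delta v$ items. Second, $|P_o|\in[\theta_t,\theta_{t+1})$ and $o\notin E_t$ for some $t<L$. By \eqref{eq:params}, these account for at most $\delta v$ items for each $t$. Third, $|P_o|\in(\theta_{t+1}/g,\theta_{t+1})$ for some $t<L$. Since $Q\ge g^q$, these intervals are pairwise disjoint as $a$ and $t$ vary. So for some $a$ the third case accounts for at most $\OPT/q$ items. The total is at most $L\delta v+\OPT/q\le2\eps\OPT$.
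\end{proof}

From now on we analyze this offset.

\subsection{The Sketch}
Give each column $j\in B_\ell$ the weight $1/\ell$. Let $H_t$ be the set of items whose nonzero entries in $E_t$ lie in columns of total weight more than $D$. We call these items \emph{heavy}. They will be covered by a random step at the end, so we do not need to store them. Note that $H_1\subseteq\dots\subseteq H_L$.

Let $\nu_t$ be an even integer equal to a sufficiently large constant times $(m_t+1)\log(d/\delta)$, up to rounding. Let $p_t$ be the smallest power of two that is at least $40\nu_t/(\delta^2v)$, or $1$ if that is smaller. Algorithm~\ref{alg:sketch} defines the views.

\begin{algorithm}[ht]
\caption{Matroid-Coverage-LS $(v,a)$}\label{alg:sketch}
\begin{algorithmic}[1]
\FOR{$t=1,\dots,L$, with independent randomness}
\STATE Let $U_t$ contain each item with probability $p_t$, using a $\nu_t$-wise independent hash function.
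\FOR{$O(\log(n/\delta))$ independent repetitions}
\STATE Hash the items of $U_t$ into $\lceil10p_tv\rceil$ buckets with a pairwise independent hash function.
\STATE For each bucket, keep a sparse recovery sketch, with sparsity $2D\sigma_t$, of the entries $A_{ij}$ with $i$ in the bucket and $j\in E_t$.
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:view}
Let $\mathcal X$ be a family of at most $4(d+1)^{m_t}$ sets of items, each of size at most $2v$, chosen independently of view $t$. With probability at least $1-\delta$, both of the following hold.
\begin{enumerate}
\item Every $X\in\mathcal X$ satisfies $\big||X\cap U_t|/p_t-|X|\big|\le\delta v$.
\item From view $t$ we can list exactly the items of $U_t\setminus H_t$ that are covered by $E_t$, together with their entries in $E_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_n\in[0,1]$ have sum at most $4v$. If $p_t<1$, apply Fact~\ref{f:tail} with deviation $\delta p_tv$ and mean at most $4p_tv$. Since $p_tv\ge40\nu_t/\delta^2$, we get
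\begin{equation}\label{eq:conc}
\Pr\Big[\Big|\frac1{p_t}\sum_{i\in U_t}x_i-\sum_ix_i\Big|>\delta v\Big]\le8\cdot8^{-\nu_t/2}\le8e^{-\nu_t}.
\end{equation}
If $p_t=1$ this is trivial. A union bound gives the first claim.

Let $\deg(i)$ be the number of nonzero entries of row $i$ in $E_t$. Apply Fact~\ref{f:swap} to the average of $B_1,\dots,B_{\sigma_t}$. The resulting independent set covers $i$ with probability at least $1-e^{-\deg(i)/\sigma_t}\ge\frac12\min\{1,\deg(i)/\sigma_t\}$. Therefore the \emph{loads} $x_i=\min\{1,\deg(i)/(D\sigma_t)\}$ have sum at most $2\OPT\le4v$. By \eqref{eq:conc}, we may assume that $U_t$ has total load at most $5p_tv$.

Fix $i\in U_t\setminus H_t$. Every column of $E_t$ has weight at least $1/\sigma_t$, so $\deg(i)\le D\sigma_t$. In one repetition, the other items in its bucket have expected total load at most $1/2$. With probability at least $1/2$ their total load is below $1$, in which case they have fewer than $D\sigma_t$ nonzero entries altogether. Then the whole bucket is recovered. So with high probability every such $i$ is recovered in some repetition, and no sparse recovery sketch errs. A recovered row is complete on $E_t$, so we can recognize and discard it if it is in $H_t$.
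\end{proof}

\subsection{One Stage}
Suppose that the earlier stages have chosen $S_1,\dots,S_{t-1}$. Define
\[
Y_t=H_t\cup\Gamma(S_1\cup\dots\cup S_{t-1}),\qquad X_t=[n]\setminus Y_t,\qquad V=U_t\cap X_t,\qquad r=L-t+1.
\]
Thus $X_t$ is the set of items still to be covered, and $r$ stages remain. The earlier choices lie in $E_t$. So by Lemma~\ref{lem:view} the decoder knows $V\cap\Gamma(\{j\})$ for every $j\in E_t$, and it can evaluate $\hat f(S)=|V\cap\Gamma(S)|/p_t$ for $S\subseteq E_t$.

A \emph{piece} is a pair $(j,P)$ with $j\in E_t$, $P\subseteq V\cap\Gamma(\{j\})$, and $|P|\le p_tc_t$. A \emph{packing} is a set of at most $m_t$ pieces whose columns are distinct and independent. The packings are the independent sets of a matroid, obtained from $\cM$ by restriction, parallel copies, and truncation. For a packing $\cS$, let $\cov\cS$ be the union of its item sets.

The next lemma is the hedging step. In it, $Z$ stands for the items that the optimum covers in later stages. The decoder does not know $Z$, but it can expect to collect a $\rho_{r-1}$ fraction of what it leaves there.

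\begin{lemma}\label{lem:hedge}
The decoder can draw a random packing $\cS$ such that, for every packing $\cO$ and every $Z\subseteq V$ (with $Z=\emptyset$ if $r=1$),
\[
\E\big[\,|\cov\cS|+\rho_{r-1}|Z\setminus\cov\cS|\,\big]\ \ge\ \rho_r\,|Z\cup\cov\cO|-\delta p_tv.
\]
In the efficient regime this takes polynomial time.
\end{lemma}
\begin{proof}
If $r=1$ in the unrestricted regime, take a packing with the largest union. In the other cases we will find a vector $z$ and a random packing $\cS$ with
\begin{equation}\label{eq:foc}
\Pr[i\notin\cov\cS]\le\psi(z_i)\ \text{ for all }i\in V,\qquad\qquad\sum_{i\in V}\psi(z_i)(o_i-z_i)\le\delta p_tv,
\end{equation}
where $o$ is the indicator vector of $\cov\cO$ for an arbitrary packing $\cO$.

In the unrestricted regime, choose the distribution of $\cS$ to maximize $\sum_i(z_i-z_i^2/2)$, where $z_i=\Pr[i\in\cov\cS]$. The derivative in the direction of $\cO$ is not positive, which gives \eqref{eq:foc}.

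In the efficient regime, associate with each packing the vector that counts the pieces containing each item. Let $\mathcal P$ be the convex hull of these vectors. To maximize a nonnegative linear function over $\mathcal P$, give each column its best piece and run the matroid greedy algorithm. Apply Fact~\ref{f:fw} to $\sum_i(1-e^{-z_i})$ with $\xi=\delta p_tv\ge\delta$. The count vector of $\cO$ dominates $o$, so we get the second part of \eqref{eq:foc}. Applying Fact~\ref{f:swap} to the resulting combination of packings gives the first part. Items in no column of $E_t$ have $z_i=o_i=0$ and play no role in either computation.

Let $\zeta$ be the indicator vector of $Z$. We claim that for every $i$,
\[
1-\psi(z_i)+\rho_{r-1}\psi(z_i)\,(\zeta_i+o_i-z_i)\ \ge\ \rho_r\max\{\zeta_i,o_i\}.
\]
If $\zeta_i+o_i\ge1$, the left side is at least $\Lambda_r(z_i)\ge\rho_r$ by Lemma~\ref{lem:ratio}. Otherwise the claim follows from $1-\psi(z)\ge z\psi(z)$. By the first part of \eqref{eq:foc}, item $i$ contributes at least $1-\psi(z_i)+\rho_{r-1}\psi(z_i)\zeta_i$ to the expectation in the lemma. Summing the claim over $i$ and using the second part of \eqref{eq:foc} finishes the proof.
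\end{proof}

We can now state the decoder, Algorithm~\ref{alg:decode}. Line~\ref{line:trim} minimizes a submodular function, which takes polynomial time \cite{GLS81}. The output is independent even if a view fails.

\begin{algorithm}[ht]
\caption{Matroid-Coverage-Decode $(v,a)$}\label{alg:decode}
\begin{algorithmic}[1]
\FOR{$t=1,\dots,L$}
\STATE Draw a packing as in Lemma~\ref{lem:hedge}, and let $S$ be its set of columns.
\STATE If $t=L$, set $S_t=S$. Otherwise let $S_t$ minimize $\hat f(S')-\delta\theta_{t+1}|S'|$ over $S'\subseteq S$.\label{line:trim}
\ENDFOR
\STATE Set $I_L=S_L$. For $t=L-1,\dots,1$, extend $I_{t+1}$ to a maximal independent set $I_t\subseteq I_{t+1}\cup S_t$.
\STATE Output the swap rounding of $(1-\eps)\mathbf 1_{I_1}+\frac\eps h\sum_{\ell\le\chi}\frac1\ell\mathbf 1_{B_\ell}$.\label{line:round}
\end{algorithmic}
\end{algorithm}

For the analysis of stage $t$, condition on the earlier stages. Let $\mathcal X$ consist of the following sets:
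\begin{itemize}
\item $X_t\cap\Gamma(S)$ and $(X_t\cap Z_{t+1})\setminus\Gamma(S)$, for each independent $S$ with $|S|\le m_t$;
\item $X_t\cap\bigcup_{o\in S}P_o$, for each $S\subseteq O_t$;
\item $X_t\cap Z_t$.
\end{itemize}
This family meets the conditions of Lemma~\ref{lem:view}. Call view $t$ \emph{good} if the conclusions of that lemma hold.

\begin{lemma}\label{lem:stage}
If view $t$ is good, then over the draw of the packing,
\begin{equation}\label{eq:stage}
\E\big[\,|X_t\cap\Gamma(S_t)|+\rho_{r-1}|(X_t\cap Z_{t+1})\setminus\Gamma(S_t)|\,\big]\ \ge\ \rho_r|X_t\cap Z_t|-9\delta v.
\end{equation}
If also $t<L$, then every $R\subseteq S_t$ satisfies
\begin{equation}\label{eq:robust}
|X_t\cap\Gamma(S_t)|-|X_t\cap\Gamma(S_t\setminus R)|\ \le\ \delta\theta_{t+1}|R|+2\delta v.
\end{equation}
\end{lemma}
\begin{proof}
Let $\cO$ consist of the pairs $(o,P_o\cap V)$, for $o\in O_t$, that are small enough to be pieces. This is a packing. Suppose the remaining pairs contain $p_tw$ items in total. Each remaining column has $|P_o\cap V|/p_t>c_t\ge2|P_o|$. Since the view is good, $w\le w/2+\delta v$, so $w\le2\delta v$. Taking $Z=Z_{t+1}\cap V$, we get $|Z\cup\cov\cO|\ge|Z_t\cap V|-2\delta p_tv$.

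Next we bound the loss in line~\ref{line:trim} when $t<L$. Comparing $S_t$ with $S$ gives $\delta\theta_{t+1}|S\setminus S_t|\le\hat f(S)\le3v$. Hence the pieces of the discarded columns contain at most $p_tc_t\cdot3v/(\delta\theta_{t+1})=3\delta p_tv$ items.

Adding an item to a set $K$ increases $|K|+\rho_{r-1}|Z\setminus K|$ by an amount between $0$ and $1$. So Lemma~\ref{lem:hedge} and the two bounds above give
\[
\E\big[\,|V\cap\Gamma(S_t)|+\rho_{r-1}|Z\setminus\Gamma(S_t)|\,\big]\ \ge\ \rho_r|Z_t\cap V|-6\delta p_tv.
\]
Divide by $p_t$ and replace each of the three sampled sizes by the true size. This costs $3\delta v$ and gives \eqref{eq:stage}.

Finally, the minimality of $S_t$ gives $\hat f(S_t)-\hat f(S_t\setminus R)\le\delta\theta_{t+1}|R|$. Replacing two sampled sizes by true sizes gives \eqref{eq:robust}.
\end{proof}

\subsection{Putting the Stages Together}
\begin{lemma}\label{lem:value}
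The output of Algorithm~\ref{alg:decode} has expected coverage at least $(\rho_L-22\eps)\OPT$.
\end{lemma}
\begin{proof}
Put $Y_{L+1}=H_L\cup\Gamma(S_1\cup\dots\cup S_L)$ and consider the potential
\[
\Psi_t=|Y_t|+\rho_{L-t+1}|Z_t\setminus Y_t|.
\]
We have $\Psi_1\ge\rho_L|Z_1|$ and $\Psi_{L+1}=|Y_{L+1}|$. Since $Y_{t+1}\supseteq Y_t\cup\Gamma(S_t)$, inequality \eqref{eq:stage} shows that the potential drops by at most $9\delta v$ in expectation when view $t$ is good. Otherwise it drops by at most $|Z_t|\le2v$, and this happens with probability at most $\delta$. Thus $\E|Y_{L+1}|\ge\rho_L|Z_1|-11L\delta v$.

Now consider the merge. For $t<L$ we have $|I_t|\ge|S_t|$ by the exchange property. Therefore
\[
|S_t\setminus I_t|\le|I_{t+1}|\le m_{t+1}+\dots+m_L\le4v/\theta_{t+1}.
\]
Take an item of $Y_{L+1}$ outside $H_L\cup\Gamma(I_1)$, and let $t$ be the first stage whose set $S_t$ covers it. Then $t<L$, and the item lies in $X_t\cap\Gamma(S_t)$ but not in $\Gamma(S_t\cap I_t)$. By \eqref{eq:robust} there are at most $6\delta v$ such items if view $t$ is good, and there are at most $2v$ in any case. Using $L\delta=\eps$ and Lemma~\ref{lem:split}, we conclude that
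\[
\E\,|H_L\cup\Gamma(I_1)|\ \ge\ \rho_L|Z_1|-19\eps v\ \ge\ (\rho_L-21\eps)\OPT.
\]
By Fact~\ref{f:swap}, line~\ref{line:round} misses an item of $\Gamma(I_1)$ with probability at most $\eps$. It misses an item of $H_L$ with probability at most $e^{-\eps D/h}=e^{-1/\eps}\le\eps$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:space}
Algorithm~\ref{alg:sketch} uses $\tO(d\Delta^{1/L})\cdot(L/\eps)^{O(1/\eps)}$ bits and $\tO(1)$ amortized update time.
\end{lemma}
\begin{proof}
View $t$ has $\tO((m_t+1)/\delta^2)$ buckets, each with $\tO(\sigma_t/\eps^2)$ bits. By \eqref{eq:params} this is $\tO(dQ/\delta^5)$ bits, which also pays for the hash functions and the layer of each column. An update changes at most one bucket in each repetition. To test membership in $U_t$, we buffer $\nu_t$ updates and apply fast multipoint evaluation to the polynomial that defines the hash function, as in \cite{CMW24}. This takes $\tO(\nu_t)$ time per batch.
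\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
No output covers more than $\OPT$ items. So by Lemma~\ref{lem:value} and Markov's inequality, a run with the right $(v,a)$ covers $(\rho_L-23\eps)\OPT$ items with probability $\Omega(\eps)$. Make $O(\eps^{-1}\log d)$ independent runs for every $(v,a)$. Return the output whose estimate from Fact~\ref{f:eval} is largest. For fixed $\eps$ and $L=O(\log d)$, the factor $(L/\eps)^{O(1/\eps)}$ is polylogarithmic, so Lemma~\ref{lem:space} gives the resource bounds. For the last statement take $L=\lceil\log_2(2d)\rceil$.
\end{proof}

\section{Lower Bounds}\label{sec:lb}
We prove Theorem~\ref{thm:lower} in the unrestricted regime and Theorem~\ref{thm:hard} in the efficient regime.

The instance has $L$ levels, and each level makes fewer and larger choices than the one before. Every choice is among several symmetric options. One of them is \emph{right}, in the sense that later levels avoid the items it covers. The right options can be read only from the columns of later levels. We hide those columns among many decoys, which the stream later thins by deletions until they are nearly worthless. The decoys that remain still carry too much information for the algorithm to recover the real columns.

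\subsection{The Hard Stream}
Let $\eta=\eps/(8L)$, and let $R$ be the smallest power of two that is at least $1/\eta$. Let $N$ be a multiple of $R$, and let $W\ge1$ be an integer. For $\pi_1,\dots,\pi_L\in(0,1]$, define $\varphi_{L+1}=0$ and
\begin{equation}\label{eq:phi}
\varphi_t=1-\psi(\pi_t)+\psi(\pi_t)(1-\pi_t)\,\varphi_{t+1}.
\end{equation}
By Lemma~\ref{lem:ratio}, the choice $\pi_t=z_{L-t+1}$ gives $\varphi_1=\rho_L$. By continuity we can fix rational numbers $\pi_t$, with $\pi_L=1$, such that $\varphi_1\le\rho_L+\eta$.

The construction also takes a \emph{base instance}, which consists of an integer $\kappa$ and sets $T_1,\dots,T_m\subseteq\Omega$. For the analysis we assume that all the sets have the same size and that $\kappa$ of them partition $\Omega$. In the unrestricted regime the base instance is trivial: $\kappa=m=1$ and $T_1=\Omega$ is a single point. In the efficient regime we assume $\kappa\ge2R/\eta$.

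\textbf{Items.} The items are divided into \emph{blocks} indexed by $b\in[N]^{L-1}$. Each block is a copy of a finite uniform probability space carrying independent variables $\zeta_{t,a}$ and $\omega_{t,a}$, for $t\in[L]$ and $a\in[R]$. Here $\zeta_{t,a}$ is a bit that equals $1$ with probability $\pi_t$, and $\omega_{t,a}$ is uniform in $\Omega$. A block has $O(|\Omega|^{LR})$ items. A \emph{level-$t$ cell} consists of all blocks with prescribed values of $b_t,\dots,b_{L-1}$. There are $N^{L-t}$ such cells.

\textbf{The tree.} Take a tree with levels $1,\dots,L$. The root, on level $1$, has $WN$ children, and every other internal node has $N$ children. So level $t+1$ has $WN^t$ nodes for $1\le t<L$. The following choices are independent and uniform.
\begin{itemize}
\item Each node $u$ on level $t+1$ has a \emph{secret} $x_u$, which maps level-$t$ cells to $[R]$. We write $x_u(b)$ for its value on the cell containing $b$.
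\item Each node $u$ other than the root has a residue $J_u$ modulo $R$.
\item Each internal node has a \emph{favorite} child.
\end{itemize}
Following favorites from the root gives the \emph{real} nodes $u_1^*,\dots,u_L^*$. For $t<L$, the \emph{right option} of a level-$t$ cell $c$ is $x_{u^*_{t+1}}(c)$.

\textbf{Columns.} There is a column $(u,c,a,j)$ for each node $u$, each cell $c$ on the level of $u$, each option $a\in[R]$, and each $j\in[m]$. Let $u_1,\dots,u_t=u$ be the path from the root. The column initially contains the items, in blocks $b\in c$, that satisfy
\[
\zeta_{t,a}=1,\qquad\omega_{t,a}\in T_j,\qquad\text{and}\qquad\zeta_{s,\,x_{u_{s+1}}(b)}=0\ \text{ for all }s<t.
\]
The partition matroid allows at most $\kappa$ columns with any given cell. Hence
\begin{equation}\label{eq:size}
k\le2\kappa N^{L-1},\qquad\qquad d\le LRmWN^{L-1}.
\end{equation}

\textbf{Updates.} The \emph{chain} of a node consists of the node, its favorite child, the favorite child of that child, and so on. The chains of the non-favorite nodes other than the root partition the nodes that are not real. The stream first inserts all the initial entries. Then it runs phases $t=L-1,\dots,1$, in this order. In phase $t$, for each non-favorite node $u$ on level $t+1$, it deletes from the columns of the chain of $u$ all items in blocks with $b_t\not\equiv J_u\pmod R$. Within each part of the stream the updates are in lexicographic order.

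The real columns, meaning those of real nodes, are never changed. In each cell take the real columns with the right option (any option on level $L$) and with the $\kappa$ base sets that partition $\Omega$. An item is covered on the first level $t$ where the chosen option has $\zeta_{t,a}=1$. Such a level exists because $\pi_L=1$. Therefore $\OPT=n$.

\subsection{The Right Options Stay Hidden}
Let $S$ be the output of an algorithm with $s$ bits of memory. We may assume that $S$ is always independent. For a level-$t$ cell $c$, let $\kappa y_{c,a}$ be the number of columns of the form $(u_t^*,c,a,\cdot)$ in $S$. Then $\sum_ay_{c,a}\le1$. For $t<L$, let $\tau_t$ be the average over level-$t$ cells $c$ of $y_{c,a}$, where $a$ is the right option of $c$.

\begin{lemma}\label{lem:info}
For every $t<L$, we have $\E\,\tau_t\le1/R+\sqrt{2Rs/(WN^L)}$.
\end{lemma}
\begin{proof}
Fix the random bits of the algorithm, and let $M$ be its memory at the start of phase $t$.

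We generate the favorite children of the nodes on levels $1,\dots,t$ in a different way. First, each level-$t$ node marks a uniformly random child as \emph{spare}. Next, choose $u^*$ uniformly among the level-$(t+1)$ nodes that are not spare, and let the favorites lead from the root to $u^*$. Every other level-$t$ node takes its spare child as its favorite. The remaining favorites of nodes on levels below $t$ are uniform. Then $u^*=u^*_{t+1}$ is uniform on its level, and given $u^*$ the favorites off its path are independent and uniform. So this is the correct distribution. Let $G$ consist of $u^*$ and those remaining favorites.

Call a pair $(u,c)$ \emph{hidden} if $u$ is a level-$(t+1)$ node that is not spare and $c$ is a level-$t$ cell with $b_t\equiv J_u$. At most half the nodes are spare, so the number of hidden pairs is $\mathsf h\ge WN^t\cdot N^{L-t}/(2R)=WN^L/(2R)$. Let $X$ list the values $x_u(c)$ at hidden pairs. Let $K$ consist of the spares, all residues, the favorite children of nodes on levels $t+1,\dots,L-1$, and all secret values outside $X$. Given $K$, the entries of $X$ are independent and uniform, and they are independent of $G$.

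The stream before phase $t$ is determined by $(K,X)$, and hence so is $M$. We claim that the rest of the stream is determined by $(K,G)$. The items deleted from a column in block $b$ depend on the secrets only through their values at $b$, along the path from the root to the column's node. This path has at most one node $u$ on level $t+1$, and it is enough to check that $x_u(b)$ is part of $K$. In phase $t$, the node $u$ is the top of the chain and $b_t\not\equiv J_u$, so the pair is not hidden. In a later phase, $u$ is a favorite that is not real, so it is spare. This proves the claim. It follows that $S$ is a function of $(M,K,G)$.

Choose a level-$t$ cell $c$ uniformly among those with $b_t\equiv J_{u^*}$. The stream never uses $J_{u^*}$, so $c$ is a uniform cell that is independent of the stream. Thus $\E\,\tau_t=\E\,y_{c,x_{u^*}(c)}$. On the other hand, given $K$, the pair $(u^*,c)$ is uniform among the hidden pairs, and $(G,c)$ is independent of $(X,M)$. Mutual information is superadditive over independent variables, so
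\[
I\big(x_{u^*}(c);M\mid K,G,c\big)\ \le\ \frac1{\mathsf h}\,I(X;M\mid K)\ \le\ \frac s{\mathsf h}.
\]
By Pinsker's inequality, replacing $x_{u^*}(c)$ by a fresh uniform option changes its joint distribution with $(M,K,G,c)$ by at most $\sqrt{s/\mathsf h}$ in total variation. After this replacement, the expectation of $y_{c,\cdot}$ is at most $1/R$.
\end{proof}

\subsection{The Value of the Other Options}
Let $\gamma_{c,a}$ be the fraction of $\Omega$ covered by the base sets of the real columns in $S$ with cell $c$ and option $a$. In the efficient regime, call $S$ \emph{tame} if for all $c$ and $a$,
\[
\gamma_{c,a}\le1-(1-1/\kappa)^{\kappa y_{c,a}}+\eta/(2R).
\]
For $y\in[0,1]$ we have $(1-1/\kappa)^{\kappa y}\ge e^{-y}-1/\kappa$. So tameness implies $\gamma_{c,a}\le1-e^{-y_{c,a}}+\eta/R$. In the unrestricted regime, call every $S$ tame.

\begin{lemma}\label{lem:tame}
If $S$ is tame, then $f(S)/n\le\rho_L+(2L+1)\eta+\sum_{t<L}\tau_t$.
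\end{lemma}
\begin{proof}
Each column covers at most a $1/\kappa$ fraction of each block of its cell. A column that is not real survives in only a $1/R$ fraction of these blocks. So the non-real columns of $S$ cover at most $Ln/R\le L\eta n$ items. Similarly, the real columns with a right option cover at most $n\sum_{t<L}\tau_t$ items.

It remains to bound the coverage of the other real columns. Fix a block and a uniformly random item in it. Let $c_t$ be the level-$t$ cell of the block, and let $a_t$ be its right option when $t<L$. Let $F_t$ be the event that $\zeta_{t,a}=1$ and $\omega_{t,a}\in T_j$ for some column $(u_t^*,c_t,a,j)\in S$ whose option is not right. Here no option on level $L$ counts as right. Then
\[
1-\Pr[F_t]\ \ge\ \prod_{a}(1-\pi_t\gamma_{c_t,a})\ \ge\ \psi(\pi_t)-\eta.
\]
In the unrestricted regime the second inequality holds because at most one factor differs from $1$. In the efficient regime, convexity gives $1-\pi_t(1-e^{-y})\ge e^{-\pi_ty}$. So each of the $R$ factors is at least $e^{-\pi_ty_{c_t,a}}-\eta/R$, and we use $\sum_ay_{c_t,a}\le1$.

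The item is covered by these columns exactly when, for some $t$, the event $F_t$ occurs and $\zeta_{s,a_s}=0$ for all $s<t$. The events $F_t$ and the bits $\zeta_{s,a_s}$ are mutually independent. Hence the probability of being covered obeys the recursion \eqref{eq:phi} with $1-\Pr[F_t]$ in place of $\psi(\pi_t)$. Each level adds an error of at most $\eta$, so the probability is at most $\varphi_1+L\eta\le\rho_L+(L+1)\eta$.
\end{proof}

\begin{lemma}\label{lem:wild}
Suppose an algorithm finds a $(\rho_L+\eps)$ approximation with probability $2/3$ using $s\le\eta^2WN^L/(2R)$ bits. Then its output on the hard stream fails to be tame with probability at least $1/6$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:info}, $\E\sum_{t<L}\tau_t\le2L\eta=\eps/4$. So this sum is less than $\eps/2$ with probability at least $1/2$. With probability at least $1/6$ the algorithm also succeeds. In that case the output is not tame, by Lemma~\ref{lem:tame} and the inequality $(2L+1)\eta<\eps/2$.
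\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Use the trivial base instance. Given $k\le d$, let $N$ be the largest multiple of $R$ with $LRN^{L-1}\le k$, and let $W=\lfloor d/(LRN^{L-1})\rfloor$. By \eqref{eq:size}, the instance has rank at most $k$ and at most $d$ columns. Pad one part of the matroid with empty columns to reach $d$. We have $n=O(k)$. Every output is tame, so Lemma~\ref{lem:wild} forces $s=\Omega(WN^L)=\Omega(dk^{1/(L-1)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose such an algorithm exists, and assume without loss of generality that $\lambda\le1/(L-1)$. Take an instance from Fact~\ref{f:feige} with error $\eta/(2R)$, and let $\mu=m+|\Omega|$. If $\kappa<2R/\eta$, or if $\mu$ is below a suitable constant, solve it by exhaustive search. Otherwise use it as the base instance, with $W=1$ and with $N$ the smallest power of two that is at least $\mu^{3/\lambda}$. The stream can be generated in polynomial time without knowing a cover. Run the algorithm on it, and accept exactly when the output is not tame.

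On a \textsc{No} instance every output is tame, so we never accept. On a \textsc{Yes} instance, \eqref{eq:size} shows that the algorithm uses
\[
\tO\big(dk^{1/(L-1)-\lambda}\big)\ \le\ \mu^2N^{L-\lambda}\,(\log\mu)^{O(1)}\ =\ o(N^L)
\]
bits. By Lemma~\ref{lem:wild} we accept with probability at least $1/6$. Hence $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

\section{Fingerprinting}\label{sec:fing}
We now prove Corollary~\ref{cor:fing}. As observed in \cite{EEM25}, targeted fingerprinting is maximum coverage on the matrix obtained by subtracting the target's row from every row. We store that row and perform the subtraction on the linear sketch after the stream.

For general fingerprinting, let $\operatorname{sep}(S)$ be the number of pairs separated by $S$. Treating every pair of users as an item would make updates slow. Instead we keep only the edges of a random Cayley graph, which is an expander \cite{AR94}. Identify the users with $\mathbb Z_n$. Draw $g_1,\dots,g_N\in\mathbb Z_n$ independently and uniformly, with $N=O(\eps^{-2}\log(nd))$. Let $\bA'$ have the row $\bA_i-\bA_{i+g_s}$ for each user $i$ and each $s\in[N]$.

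\begin{lemma}\label{lem:pairs}
With probability $1-1/\poly(nd)$, every set $S$ of columns covers $(1\pm\eps)\frac{2N}n\operatorname{sep}(S)$ rows of $\bA'$.
\end{lemma}
\begin{proof}
By Hoeffding's inequality and a union bound, we may assume $|\sum_s\cos(2\pi\ell g_s/n)|\le\eps N$ for every nonzero $\ell\in\mathbb Z_n$. Partition the users into classes $P$ according to their values on $S$. With the unitary Fourier transform, each class satisfies
\[
\sum_s|\{i\in P:i+g_s\notin P\}|=\sum_{\ell\ne0}|\widehat{\mathbf 1_P}(\ell)|^2\sum_s\Big(1-\cos\frac{2\pi\ell g_s}n\Big)=(1\pm\eps)\,N\,\frac{|P|(n-|P|)}n.
\]
Summed over $P$, the left side counts the covered rows, and $\sum_P|P|(n-|P|)=2\operatorname{sep}(S)$.
\end{proof}

An update to $\bA$ causes at most $2N$ updates to $\bA'$. Applying Theorem~\ref{thm:upper} to $\bA'$ gives the upper bounds for matroids. Applying \cite[Theorem 1]{EEM25} to $\bA'$ gives the bound for a cardinality constraint.

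For the lower bounds, add $n'=\lceil 2n/\eps\rceil$ zero rows to a coverage instance. If the target is one of them, the targeted objective equals $f$. For the general objective, every separated pair contains a covered row, so
\[
n'f(S)\le\operatorname{sep}(S)\le(n'+n)f(S).
\]
A $(\rho_L+\eps)$ approximation for either problem is therefore a $(\rho_L+\eps/2)$ approximation for coverage, and Theorems~\ref{thm:lower} and~\ref{thm:hard} apply. This proves Corollary~\ref{cor:fing}.

\begin{thebibliography}{CCPV11}\small
\bibitem[AR94]{AR94} N. Alon and Y. Roichman. Random Cayley graphs and expanders. \emph{Random Structures \& Algorithms}, 1994.
\bibitem[BEM17]{BEM17} M. Bateni, H. Esfandiari, and V. Mirrokni. Almost optimal streaming algorithms for coverage problems. \emph{SPAA}, 2017.
\bibitem[BR94]{BR94} M. Bellare and J. Rompel. Randomness-efficient oblivious sampling. \emph{FOCS}, 1994.
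\bibitem[CCPV11]{CCPV11} G. Calinescu, C. Chekuri, M. P\'al, and J. Vondr\'ak. Maximizing a monotone submodular function subject to a matroid constraint. \emph{SIAM J. Comput.}, 2011.
\bibitem[CF14]{CF14} G. Cormode and D. Firmani. A unifying framework for $\ell_0$-sampling algorithms. \emph{Distributed and Parallel Databases}, 2014.
\bibitem[CMW24]{CMW24} A. Chakrabarti, A. McGregor, and A. Wirth. Improved algorithms for maximum coverage in dynamic and random order streams. arXiv:2403.14087, 2024.
\bibitem[CVZ10]{CVZ10} C. Chekuri, J. Vondr\'ak, and R. Zenklusen. Dependent randomized rounding via exchange properties of combinatorial structures. \emph{FOCS}, 2010.
\bibitem[DFL+25]{DFL25} P. D\"utting, F. Fusco, S. Lattanzi, A. Norouzi-Fard, O. Svensson, and M. Zadimoghaddam. The cost of consistency: Submodular maximization with constant recourse. \emph{STOC}, 2025.
\bibitem[DK20]{DK20} J. Dark and C. Konrad. Optimal lower bounds for matching and vertex cover in dynamic graph streams. \emph{CCC}, 2020.
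\bibitem[EEM+25]{EEM25} A. Ene, A. Epasto, V. Mirrokni, H.-A. Nguyen, H. L. Nguyen, D. P. Woodruff, and P. Zhong. Maximum coverage in turnstile streams with applications to fingerprinting measures. arXiv:2504.18394, 2025.
\bibitem[Fei98]{F98} U. Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM}, 1998.
\bibitem[FLN+22]{FLN22} M. Feldman, P. Liu, A. Norouzi-Fard, O. Svensson, and R. Zenklusen. Streaming submodular maximization under matroid constraints. \emph{ICALP}, 2022.
\bibitem[FN22]{FN22} Y. Feng and R. Niazadeh. Batching and optimal multi-stage bipartite allocations. arXiv:2211.16581, 2022.
\bibitem[FNSZ23]{FNSZ23} M. Feldman, A. Norouzi-Fard, O. Svensson, and R. Zenklusen. The one-way communication complexity of submodular maximization with applications to streaming and robustness. \emph{J. ACM}, 2023.
\bibitem[FZT26]{FZT26} S. Fu, Q. Zhang, and D. Tao. A sharp barrier of consistent submodular maximization: Any improvement over $2-\sqrt2$ entails exponential queries or linear recourse. arXiv:2609.09986, 2026.
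\bibitem[GLS81]{GLS81} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver. The ellipsoid method and its consequences in combinatorial optimization. \emph{Combinatorica}, 1981.
\bibitem[HMM26]{HMM26} M. Hajiaghayi, D. Mittal, and M. Monemizadeh. Near-optimal streaming submodular maximization over matroids. arXiv:2612.11684, 2026.
\bibitem[IV19]{IV19} P. Indyk and A. Vakilian. Tight trade-offs for the maximum $k$-coverage problem in the general streaming model. \emph{PODS}, 2019.
\bibitem[Jag13]{J13} M. Jaggi. Revisiting Frank--Wolfe: Projection-free sparse convex optimization. \emph{ICML}, 2013.
\bibitem[KPV13]{KPV13} M. Kapralov, I. Post, and J. Vondr\'ak. Online submodular welfare maximization: Greedy is optimal. \emph{SODA}, 2013. arXiv:1204.1025.
\bibitem[LW21]{LW21} R. Levin and D. Wajc. Streaming submodular matching meets the primal-dual method. \emph{SODA}, 2021.
\bibitem[MV19]{MV19} A. McGregor and H. T. Vu. Better streaming algorithms for the maximum coverage problem. \emph{Theory of Computing Systems}, 2019.
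\end{thebibliography}

\end{document}
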